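\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\re{\mathrm{Re\,}}
\def\im{\mathrm{Im\,}}
\def\dist{\mathrm{dist}}
\def\sn{\mathrm{sn}}
\def\E{\mathcal{E}}
\def\R{\mathcal{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}

\begin{document}
\title[Uniform elliptic asymptotics]{Uniform elliptic asymptotics for all solutions of the complete third Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe every solution of the complete third Painlev\'e equation near $x=\infty$, uniformly in the direction and without removing neighbourhoods of the poles. The Boutroux ansatz is proved on a whole open quadrant, with an error bound that is sharp in both $|x|$ and $\arg x$. After a correction by Gamma functions, the elliptic formula holds across the critical rays with error $O(x^{-1})$, includes the truncated solutions, and is the first term of a complete asymptotic expansion.
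\end{abstract}
\maketitle
\allowdisplaybreaks

\section{Introduction}\label{sc1}
The complete third Painlev\'e equation, or $P_{\mathrm{III}}(D_6)$, is
\begin{equation}\label{1.1}
\frac{d^2y}{dx^2}=\frac 1y\Bigl(\frac{dy}{dx}\Bigr)^{2}-\frac 1x\frac{dy}{dx}
+\frac 4x(\theta_0y^2+1-\theta_\infty)+4y^3-\frac 4y,\qquad \theta_0,\theta_\infty\in\C .
\end{equation}
Its solutions are meromorphic on the universal covering of $\C^*=\C\setminus\{0\}$ \cite{GLS}, and their behaviour at infinity depends on the direction. Kitaev \cite{K1} found the asymptotics along the real axis. Truncated solutions, which tend to a constant in a half-plane, are studied in \cite{LDT}, \cite{X}.

In the open quadrants one expects elliptic behaviour, as Boutroux \cite{B} found for $P_{\mathrm I}$. See \cite{K2}, \cite{IK} for $P_{\mathrm I}$ and $P_{\mathrm{II}}$, and Novokshenov \cite{N}, \cite[Chap.~16]{FIKN} for the sine-Gordon case of \eqref{1.1}. For arbitrary parameters Shimomura \cite{S1} gave the representation
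\begin{equation}\label{1.2}
y(x)^{-1}=i\lambda_1\sn\bigl(2i\lambda_2(x-x_0)+O(x^{-\delta});\lambda_1/\lambda_2\bigr).
\end{equation}
There $\delta>0$ is unspecified and the monodromy data are generic. The variable $x$ lies in a strip about a fixed ray off the axes, from which discs around the poles are removed. For $P_{\mathrm I}$ and $P_{\mathrm V}$ he later reached the exponent $1$ in such strips \cite{S2}, \cite{S3}. Miyahara and Yattselev \cite{MY} studied real sinh-Gordon solutions whose monodromy data grow with $x>0$, and described the passage from exponential through elliptic to trigonometric behaviour by separate formulas. A formal series of elliptic type for $P_{\mathrm I}$ is due to Iwaki \cite{I}, and the lack of complete expansions of this type is pointed out in \cite{K3}.

This paper removes the restrictions on \eqref{1.2}. Theorem \ref{thm2.1} gives the sharp error on a whole quadrant, poles included, under a necessary and sufficient condition on the monodromy data. It also corrects the phase shift (Remark \ref{rem2.1}). Theorem \ref{thm2.2} gives a formula with error $O(x^{-1})$ for all solutions and all directions. Theorem \ref{thm2.3} extends it to all orders.

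At a zero of $y$ the isomonodromic linear equation becomes a doubly confluent Heun equation (Section \ref{sc3}). This reduction is known \cite{IN}, \cite{XXZ}, and the use of WKB analysis of such a reduced equation to locate poles follows Masoero's work on $P_{\mathrm I}$ \cite{M}. In Sections \ref{sc4} and \ref{sc5} we compute the connection matrices, treating coalescing turning points by the maximum principle. In Section \ref{sc6} we recover $y$ near its rows of zeros and between them. The use of an exponential as a second variable near a row goes back to Costin and Costin \cite{CC}. The theorems are proved in Section \ref{sc7}, and Section \ref{sc8} treats the Boutroux equations.

We use the following notation.

(1) $t=2x$, $\phi=\arg t$, $\Sigma_\chi=\{|\arg t|\le\chi\}$ and $\theta_\pm=(\theta_0\pm\theta_\infty)/2$. From now on $y$ is a function of $t$, and $y'=dy/dt$.

(2) $f\ll g$ means $f=O(|g|)$, and $f\asymp g$ means $f\ll g\ll f$. The chordal distance on $\C\cup\{\infty\}$ is denoted by $\dist$.

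(3) An \emph{expansion} is a uniform asymptotic expansion in non-positive integer powers of the large variable, with coefficients holomorphic in the other variables. The symbol $[1]$ denotes a function having an expansion with leading term $1$.

\section{Main results}\label{sc2}
\subsection{Monodromy data}
Let $y(t)\ne0,\infty$. Put $D=\lambda\,\partial/\partial\lambda$, $\mu=1+iy\lambda$, $P=(1+ty'/y)/4$ and
$$
V(\lambda)=-\frac{t^2}{16}(\lambda^2+\lambda^{-2})+\frac{it}4\bigl((1-\theta_\infty)\lambda+\theta_0\lambda^{-1}\bigr).
$$
Eliminating the second component from the Jimbo--Miwa system \cite{JM}, in the form \cite[(1.2)]{S1}, gives
\begin{equation}\label{2.1}
D^2\psi+\mu^{-1}(D\psi+P\psi)=\bigl(V(\lambda)-V(i/y)+P^2\bigr)\psi .
\end{equation}
This equation has canonical solutions $O_k$, $I_k$ $(k\in\Z)$ with
\begin{align*}
O_k&\sim e^{it\lambda/4}\lambda^{-\theta_\infty/2},& I_k&\sim e^{-it/(4\lambda)}\lambda^{\theta_0/2}&&(k\text{ odd}),\\
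O_k&\sim e^{-it\lambda/4}\lambda^{\theta_\infty/2-1},& I_k&\sim e^{it/(4\lambda)}\lambda^{-\theta_0/2}&&(k\text{ even}).
\end{align*}
For $O_k$ this holds as $\lambda\to\infty$ in $|\arg(t\lambda)-(k-\frac12)\pi|<3\pi/2$, and for $I_k$ as $\lambda\to0$ in $|\arg(\lambda/t)-(k-\frac12)\pi|<3\pi/2$. Each solution is recessive in the middle third of its sector. After multiplying all $I_k$ by a common constant, we have
$$
(O_1,O_0)=(I_1,I_0)G,\qquad (O_1,O_2)=(I_1,I_2)\hat G
$$
with $G=(g_{ij})$ and $\hat G=(\hat g_{ij})$ in $SL_2(\C)$. These are the connection matrices of \cite{S1}. Up to simultaneous multiplication by diagonal matrices on the left and on the right, they do not depend on $t$ (Lemma \ref{lem3.1}). Hence
$$
p=g_{12}g_{21},\qquad r_+=g_{11}\hat g_{22},\qquad r_-=g_{22}\hat g_{11}
$$
are constants of the solution $y$. We shall see that
\begin{equation}\label{2.2}
\hat g_{21}=g_{21},\quad \hat g_{12}=e^{-2\pi i\theta_-}g_{12},\quad
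g_{11}g_{22}=1+p,\quad \hat g_{11}\hat g_{22}=1+e^{-2\pi i\theta_-}p .
\end{equation}

\subsection{Elliptic curve and Boutroux equations}
Let $w^2=\lambda^4-A\lambda^2+1$ with $A=2-4m$. Put
$$
K(m)=\int_0^{\pi/2}\frac{du}{\sqrt{1-m\sin^2u}},\qquad
B(m)=\int_0^{\pi/2}\frac{m\cos^2u\,du}{\sqrt{1-m\sin^2u}},
$$
and write $K'=K(1-m)$, $B'=B(1-m)$, $q=e^{-\pi K'/K}$. We use the following classical facts \cite{WW}. One has $dB/dm=K/2$ and $BK'+B'K=\pi/2$. On $\C\setminus[1,\infty)$ the function $K$ has no zeros, and $q=m/16+\cdots$ is holomorphic and univalent with $|q|<1$.

In Section \ref{sc8} we show that, for $0<\phi<\pi/2$, there is a unique $m=m_\phi$ with $\im m>0$ such that
\begin{equation}\label{2.3}
\arg B=\pi/2-\phi,\qquad \arg B'=-\phi .
\end{equation}
Set $m_0=0$ and $m_{-\phi}=\overline{m_\phi}$. The basic periods of $w\,d\lambda/\lambda^2$ are $8B'$ and $8iB$, so $A_\phi=2-4m_\phi$ solves the Boutroux equations of \cite{S1}.

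The function $\kappa(m)=2B(m)/(\pi i)$ is univalent near each compact part of the arc $\{m_\phi:|\phi|<\pi/2\}$. Let $m(\kappa)$ be its inverse. Near the image of the arc define the holomorphic function
$$
\Phi(\kappa)=2i+\int_0^\kappa\log\frac{i\kappa}{8q(m(\kappa))}\,d\kappa ,
$$
where the logarithm vanishes at $\kappa=0$. Finally put $\varrho(t)=t\kappa(m_\phi)$. This is a real number with the sign of $\phi$, and for $\chi<\pi/2$ Proposition \ref{prop8.1} gives
\begin{equation}\label{2.4}
|\varrho(t)|\asymp\frac{|t\phi|}{\log(2/|\phi|)}\qquad(t\in\Sigma_\chi).
\end{equation}

\subsection{Main theorems}
Let $F(s;m)=\sn\,s\;\mathrm{dn}\,s/\mathrm{cn}\,s$, with modulus $\sqrt m$. It has periods $2K$ and $2iK'$, and satisfies $F_s^2=F^4+AF^2+1$, $F(0)=0$, $F_s(0)=1$. If $p\ne0$, fix $\log p$ and put
$$
N_n=n+1+\theta_--\frac{\log p}{\pi i}\qquad(n\in\Z).
$$
The implied constants in the theorems may depend on the solution.

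\begin{thm}\label{thm2.1}
Let $y$ be any solution of \eqref{1.1}, and choose one of the quadrants $0<\pm\phi<\pi/2$.

$(1)$ Suppose that $pr_\pm\ne0$. With $K$, $K'$ evaluated at $m_\phi$, set
$$
t_0^\pm=K\Bigl(\pm\frac{\log r_\pm}{\pi i}-\theta_+\Bigr)+iK'N_0,\qquad
W(\phi)=\frac{\log(2/|\sin2\phi|)}{|\sin2\phi|}.
$$
Then, on the whole quadrant,
\begin{equation}\label{2.5}
\dist\bigl(y(t),F(t-t_0^\pm;m_\phi)\bigr)\ll W(\phi)/|t| .
\end{equation}

$(2)$ For every such solution the bound is sharp. Along each ray, the upper limit of $|t|$ times the left-hand side of \eqref{2.5} is positive. This upper limit is $\asymp W(\phi)$ as the ray approaches either edge of the quadrant.

$(3)$ If $pr_\pm=0$, then $y=y_\infty+O(t^{-1})$ in closed subsectors of the quadrant, where $y_\infty^2=1$ if $p=0$ and $y_\infty^2=-1$ if $r_\pm=0$.
\end{thm}

\begin{rem}\label{rem2.1}
Let $\pm\lambda_1,\pm\lambda_2$ be the zeros of $w$, with $\lambda_1\lambda_2=1$. Then $1/F(s+K)=-F(s)=i\lambda_1\sn(i\lambda_2s;\lambda_1/\lambda_2)$. So \eqref{2.5} has the form \eqref{1.2}, with $\delta=1$ and $2x_0=t_0^\pm+K$.

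The hypothesis and the phase differ from those in the arXiv version of \cite{S1}. There, for $\phi>0$, the logarithms of $g_{11}g_{22}$ and $g_{12}\hat g_{21}/(g_{22}\hat g_{11})$ occur. Interchanging the columns of $G$ and of $\hat G$ turns these into $p$ and a constant multiple of $r_+/p$; the additive constants differ as well. The need for the interchange can be seen from \eqref{2.2}. In \cite[Proposition 5.1]{S1} the products $g_{11}g_{22}$ and $\hat g_{11}\hat g_{22}$ are exponentials of periods over cycles homologous up to sign, whereas it is the off-diagonal products that are proportional. No result of \cite{S1} is used below.
\end{rem}

To cross the real axis, the modulus and the phase have to be corrected. For $p\ne0$ put
$$
\Delta_n=\theta_-+\tfrac12(1+(-1)^n),\qquad \nu_n=\tfrac12(N_n-\Delta_n),\qquad \hat\nu_n=\tfrac12(N_n+\Delta_n).
$$
By \eqref{2.2}, $g_{11}g_{22}=1+e^{-2\pi i\nu_n}$ and $\hat g_{11}\hat g_{22}=1+e^{-2\pi i\hat\nu_n}$. By the reflection formula we may therefore define
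\begin{equation}\label{2.6}
\begin{split}
h_n&=g_{11}\Gamma(\tfrac12+\nu_n)=\frac{2\pi e^{-\pi i\nu_n}}{g_{22}\Gamma(\frac12-\nu_n)},\\
\hat h_n&=\hat g_{22}\Gamma(\tfrac12+\hat\nu_n)=\frac{2\pi e^{-\pi i\hat\nu_n}}{\hat g_{11}\Gamma(\frac12-\hat\nu_n)},
\end{split}
\end{equation}
using in each line an expression whose Gamma factor is finite. The product $h_n\hat h_n$ is never of the form $0\cdot\infty$ (Lemma \ref{lem3.3}). Set
\begin{equation}\label{2.7}
c_n=\frac{2\pi(-1)^ne^{\pi i\theta_+}}{h_n\hat h_n}\in\C\cup\{\infty\},\qquad
X_n(t)=c_n(-4it)^{N_n}e^{t\Phi(N_n/t)},
\end{equation}
where $\arg(-4it)=\phi-\pi/2$. For $|\alpha\beta|<1$ let
$$
\E(\alpha,\beta)=\prod_{j=0}^\infty
\frac{(1-\alpha(\alpha\beta)^j)(1-\beta(\alpha\beta)^j)}{(1+\alpha(\alpha\beta)^j)(1+\beta(\alpha\beta)^j)} .
$$
The numerator and the denominator have no common zero, so $\E$ is a holomorphic map to the sphere. It satisfies
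\begin{equation}\label{2.8}
\E(\beta^{-1},\alpha\beta^2)=-\E(\alpha,\beta),\qquad
F(s;m)=i\,\E(e^{\pi is/K},-qe^{-\pi is/K}).
\end{equation}
The first identity is immediate. In the second, both sides have the same periods and divisor. The constant is fixed by $F(s)F(s+K)=-1$ and $F(s;0)=\tan s$.

Put $\varrho_*(t)=\varrho(t)$ if $\pm\phi>0$ and $r_\pm\ne0$, and $\varrho_*(t)=0$ otherwise.

\begin{thm}\label{thm2.2}
Let $y$ be any solution of \eqref{1.1}, and let $0<\chi<\pi/2$.

$(1)$ Suppose that $p\ne0$. There is a constant $L$ such that every large $t\in\Sigma_\chi$ admits an integer $n$ with
\begin{equation}\label{2.9}
|n-\varrho_*(t)|\le L,\qquad |X_n(t)|\le1\le|X_{n+1}(t)|.
\end{equation}
For any such $n$, uniformly in $\Sigma_\chi$,
$$
\dist\Bigl(y(t),\,(-1)^ni\,\E\bigl(X_n(t),X_{n+1}(t)^{-1}\bigr)\Bigr)\ll t^{-1}.
$$

$(2)$ If $p=0$, then $y=1+O(t^{-1})$ or $y=-1+O(t^{-1})$ in $\Sigma_\chi$.
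\end{thm}

\begin{thm}\label{thm2.3}
For $\sigma=\pm1$ there are functions $Y^\sigma_j(\alpha,\beta)$ $(j\ge0)$, depending only on $\theta_0$ and $\theta_\infty$, with $Y_0^\sigma=\sigma i\E$ and with the following properties. They are holomorphic near each point with $|\alpha|,|\beta|\le1$, $-\alpha\beta\in\{q(m_\phi):|\phi|<\pi/2\}$ and $\E(\alpha,\beta)\ne\infty$. In the situation of Theorem $\ref{thm2.2}\,(1)$, for all $J$ and $M$,
$$
y(t)=\sum_{j<J}Y_j^{\sigma}\bigl(X_n(t),X_{n+1}(t)^{-1}\bigr)t^{-j}+O(t^{-J}),\qquad\sigma=(-1)^n,
$$
uniformly on the part of $\Sigma_\chi$ where $|\E(X_n,X_{n+1}^{-1})|\le M$.
\end{thm}

\begin{rem}
For $k\in\Z$ the function $i^{-k}y(e^{k\pi i/2}t)$ solves \eqref{1.1} with $\theta_0$ replaced by $(-1)^k\theta_0$ (Lemma \ref{lem3.4}). Hence Theorem \ref{thm2.2}, with any $\chi\ge\pi/4$, describes every solution in every direction.
\end{rem}

\begin{rem}
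If $\im t\ll\log|t|$, then $n$ is bounded and
$$
X_n=c_n(-4it)^{N_n}e^{2it}(1+O(t^{-1})).
$$
In that region $\E$ may be replaced by its factor with $j=0$. This gives trigonometric asymptotics along the real axis, both regular and singular. The values $c_n=0,\infty$ correspond to truncated solutions.
\end{rem}

\section{Isomonodromy deformation and monodromy data}\label{sc3}
\subsection{Monodromy data}
Put $\zeta=(D\psi+P\psi)/\mu$ and $R(\lambda)=(V(\lambda)-V(i/y))/\mu$. Then $R$ is a Laurent polynomial, and \eqref{2.1} reads
\begin{equation}\label{3.1}
D\begin{pmatrix}\psi\\ \zeta\end{pmatrix}=\begin{pmatrix}-P&\mu\\ R&P-1\end{pmatrix}\begin{pmatrix}\psi\\ \zeta\end{pmatrix}.
\end{equation}
For two solutions, $\langle\psi_1,\psi_2\rangle=\lambda(\psi_1\zeta_2-\psi_2\zeta_1)$ is independent of $\lambda$. The differences $O_{k+1}-O_{k-1}$ and $I_{k+1}-I_{k-1}$ are multiples of $O_k$ and $I_k$, respectively. If $\mathcal M$ denotes the substitution $\lambda\mapsto e^{-2\pi i}\lambda$, then
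\begin{equation}\label{3.2}
O_2=e^{\pi i\theta_\infty}\mathcal MO_0,\qquad I_2=e^{-\pi i\theta_0}\mathcal MI_0,\qquad I_1=e^{\pi i\theta_0}\mathcal MI_{-1}.
\end{equation}
Cramer's rule now gives \eqref{2.2}. With $\omega=\langle I_1,I_0\rangle\langle O_1,O_0\rangle$ it also gives
\begin{equation}\label{3.3}
\begin{gathered}
p=\langle O_0,I_0\rangle\langle I_1,O_1\rangle/\omega,\\
r_+=\langle O_1,I_0\rangle\langle I_1,O_2\rangle/\omega,\qquad
r_-=\langle I_1,O_0\rangle\langle O_1,I_2\rangle/\omega .
\end{gathered}
\end{equation}
In $\omega$ we may replace $O_0$ by $O_2$, or $I_0$ by $I_2$. So $p$ and $r_\pm$ are cross-ratios of the lines spanned by the recessive solutions.

\begin{lem}\label{lem3.1}
Along a solution of \eqref{1.1}, the pair $(G,\hat G)$ changes only by simultaneous left and right multiplication by diagonal matrices.
\end{lem}
\begin{proof}
Equation \eqref{1.1} is equivalent to $tP'=2R(i/y)$. Thus $S=(tP'-2R)/\mu$ is a Laurent polynomial. With $\nabla=t\partial_t-D$, system \eqref{3.1} is compatible with
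\begin{equation}\label{3.4}
\nabla\begin{pmatrix}\psi\\ \zeta\end{pmatrix}=\begin{pmatrix}2P&-2\\ S&2-2P\end{pmatrix}\begin{pmatrix}\psi\\ \zeta\end{pmatrix}.
\end{equation}
Indeed, three entries of the compatibility condition follow from $\mu S+2R=tP'$ and $\nabla\mu=(4P-2)(\mu-1)$. The fourth reduces to $\mu DS=(\nabla V)(\lambda)-(\nabla V)(i/y)$, which holds separately for each of the four monomials of $V$.

Substituting a canonical solution into \eqref{3.4} therefore leaves a defect that solves \eqref{3.1} and is recessive in the same sector. The defect is a multiple of that canonical solution. The factor is determined by the formal series, so it depends on $k$ only through its parity. After renormalisation, the $O_k$ and $I_k$ solve both systems.
\end{proof}

\begin{lem}\label{lem3.2}
Two solutions of \eqref{1.1} with the same $p\ne0$ coincide if they have the same $r_+\ne0$, or the same $r_-\ne0$.
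\end{lem}
\begin{proof}
Normalise $g_{21}=g_{11}=1$ in the first case and $g_{21}=g_{22}=1$ in the second. By \eqref{2.2} the two pairs $(G,\hat G)$ then agree. Fix a $t$ at which neither solution is $0$ or $\infty$. There is a linear map $T$ between the solution spaces of the two equations \eqref{2.1} that sends $O_k$, $I_k$ $(k=0,1,2)$ to non-zero multiples of their counterparts, with the same factors for $k=0$ and $k=2$. Since $g_{12}\ne0$, the pair $O_0,I_0$ is a basis. By \eqref{3.2}, $T$ commutes with $\mathcal M$, and so it preserves the lines of $O_k$ and $I_k$ for all $k$.

Write $T\psi=f_1\psi+f_2\zeta$ for all solutions $\psi$. The functions $f_1$, $f_2$ are single-valued and holomorphic on $\C^*$, and for any basis
$$
f_2=\lambda(\psi_1T\psi_2-\psi_2T\psi_1)/\langle\psi_1,\psi_2\rangle .
$$
The bases $(O_k,O_{k+1})$ show that $f_2\ll1$ at $\infty$, and the bases $(I_k,I_{k+1})$ that $f_2\ll\lambda$ at $0$. Hence $f_2=0$. Then $f_1=T\psi/\psi$ is bounded, hence constant. The two equations \eqref{2.1} thus coincide, and so do the values of $y$ and $P$.
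\end{proof}

\begin{lem}\label{lem3.3}
If $p\ne0$, then $\{h_n,\hat h_n\}\ne\{0,\infty\}$. Hence $c_n$ depends continuously on the initial values of $y$, when $\log p$ is chosen continuously.
\end{lem}
\begin{proof}
If $h_n=0$ and $\hat h_n=\infty$, then $g_{11}=\hat g_{11}=0$, $\nu_n\ge\frac12$ and $\hat\nu_n\le-\frac12$. So $\theta_-\le-1$. But $O_1$, $I_0$, $I_2$ are proportional, so $O_1\lambda^{\theta_0/2}e^{-it(\lambda+1/\lambda)/4}$ is single-valued. It is then a polynomial of degree $\theta_-$, a contradiction.

If $h_n=\infty$ and $\hat h_n=0$, then $g_{22}=\hat g_{22}=0$ and $\theta_-\ge0$. Now $I_1$, $O_0$, $O_2$ are proportional, and $I_1\lambda^{-\theta_0/2}e^{it(\lambda+1/\lambda)/4}$ is a polynomial of degree $-\theta_--1$. This is again impossible.
\end{proof}

\begin{lem}\label{lem3.4}
The function $\tilde y(\tilde t)=-iy(e^{\pi i/2}\tilde t)$ solves \eqref{1.1} with parameters $(-\theta_0,\theta_\infty)$. Its invariants satisfy $\tilde p=-e^{-2\pi i\theta_+}r_+$ and $\tilde r_-=-p$.
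\end{lem}
\begin{proof}
With $\lambda=e^{-\pi i/2}\tilde\lambda$, the quantities $D$, $\mu$, $P$, $V$ are unchanged. The new solutions $\tilde O_k$, $\tilde I_k$ are multiples of $O_k$, $I_{k-1}$. Now use \eqref{3.3} and \eqref{3.2}.
\end{proof}

\subsection{Reduction at a zero}
Put
$$
a=\Bigl(\frac{y'}y-\frac1t\Bigr)^2-y^2-y^{-2}+\frac4t\Bigl(\frac{1-\theta_\infty}y-\theta_0y\Bigr).
$$
Where $y'\ne y/t$, equation \eqref{1.1} is equivalent to the system
\begin{equation}\label{3.5}
\begin{split}
y'&=\frac yt+\sigma\Bigl(1-\frac{4(1-\theta_\infty)}ty+ay^2+\frac{4\theta_0}ty^3+y^4\Bigr)^{1/2},\qquad\sigma=\pm1,\\
(t^2a)'&=-4ty^2-8\theta_0y .
\end{split}
\end{equation}
Thus at a zero $t=\tau$ of $y$ the function $a$ is holomorphic and $y'(\tau)=\sigma$. We write $a(\tau)=2-4m$ and speak of the zero $(\tau,\sigma,m)$. Since \eqref{3.5} is regular at $y=0$, every such triple is a zero of exactly one solution.

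\begin{prop}\label{prop3.5}
Let $y$ have the zero $(\tau,\sigma,m)$, and put $\vartheta=\theta_\infty-1-\sigma$. Then $p$ and $r_\pm$ are the cross-ratios \eqref{3.3} of the recessive solutions of
\begin{equation}\label{3.6}
D^2f=Qf,\qquad Q=-\frac{\tau^2w^2}{16\lambda^2}+\frac{i\tau}4\Bigl(\frac{\theta_0}\lambda-\vartheta\lambda\Bigr).
\end{equation}
\end{prop}
\begin{proof}
With $\mathcal L\psi=\mu^{-1}(D\psi-i\lambda yP\psi)$, equations \eqref{2.1} and \eqref{3.4} become
$$
D^2\psi+\mathcal L\psi=\bigl(V+(t^2a-4)/16\bigr)\psi,\qquad t\partial_t\psi=D\psi-2\mathcal L\psi .
$$
The coefficients are holomorphic at $t=\tau$, where $\mu=1$ and $yP=\sigma\tau/4$. So each non-zero joint solution is holomorphic at $t=\tau$, and there $f=\lambda^{1/2}\psi$ is a non-zero solution of \eqref{3.6}. Suppose that it is recessive in a given sector for $t\ne\tau$. Along the central ray it is then exponentially small, uniformly for $t$ on a small circle about $\tau$. By the maximum principle it is recessive at $t=\tau$ too. Finally, cross-ratios of joint solutions are constant.
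\end{proof}

\begin{lem}\label{lem3.6}
Let $y$ be specified at $t_1$ by $(y,y')$ in a compact subset of $\C^*\times\C$, or by a zero $(t_1,\sigma,m)$ with $m$ bounded. For bounded $s$, the point $y(t_1+s)$ of the sphere is holomorphic in $s$, in these data, and in $1/t_1$ near $0$. At $1/t_1=0$ it solves
\begin{equation}\label{3.7}
y''=y'^2/y+y^3-1/y,
\end{equation}
and in the second case it equals $\sigma F(s;m)$. Near the zeros of $y$, the function $a$ is holomorphic in the same variables, and reduces to the first integral $(y'^2-y^4-1)/y^2$ of \eqref{3.7}.
\end{lem}
\begin{proof}
Use the coordinates $(y,y')$ away from $y=0,\infty$, and system \eqref{3.5} near $y=0$. Near $y=\infty$ use \eqref{3.5} for $1/y$, which solves \eqref{1.1} with parameters $(\theta_\infty-1,\theta_0+1)$. The vector fields and the changes of coordinates are holomorphic in $1/t$. Every solution of \eqref{3.7} stays in the union of these charts. The lemma is thus an instance of holomorphic dependence on initial values and parameters.
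\end{proof}

\section{WKB analysis}\label{sc4}
In Sections \ref{sc4} and \ref{sc5} we study \eqref{3.6} for large $\tau$, and $\phi$ denotes $\arg\tau$. Put $\epsilon_k=(-1)^{k+1}$, and normalise the canonical solutions by
\begin{align*}
I_k&\sim\lambda^{1/2}e^{\epsilon_k\omega_0(\lambda)},&\omega_0(\lambda)&=-\frac{i\tau}{4\lambda}+\frac{\theta_0}2\log\lambda,\\
O_k&\sim\lambda^{-1/2}e^{\epsilon_k\omega_\infty(\lambda)},&\omega_\infty(\lambda)&=\frac{i\tau\lambda}4-\frac\vartheta2\log\lambda .
\end{align*}
The pairs $(I_1,I_0)$ and $(O_1,O_0)$ have the same Wronskian. So the matrices $G$, $\hat G$ of \eqref{3.6} lie in $SL_2(\C)$. They are holomorphic in $(\tau,m)$ and satisfy \eqref{2.2}, and
\begin{equation}\label{4.1}
\begin{gathered}
I_0=g_{11}O_0-g_{12}O_1,\qquad I_2=\hat g_{11}O_2-\hat g_{12}O_1,\\
I_1=g_{22}O_1-g_{21}O_0=\hat g_{22}O_1-\hat g_{21}O_2 .
\end{gathered}
\end{equation}

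Fix $\chi<\pi/2$ and a small $\delta=\delta(\chi)>0$. For $\varepsilon>0$ and a small $\varepsilon'=\varepsilon'(\varepsilon,\chi)>0$, consider the sets of $(\tau,m)$
\begin{align*}
\R_0&=\{|\phi|\le\chi,\ |m|\le\delta\},\\
\R_\pm&=\{\varepsilon\le\pm\phi\le\chi,\ |m-m_\phi|\le\varepsilon'\},\\
\partial_\pm&=\{|\phi|\le\chi,\ |m|=\delta,\ 0\le\pm(\phi+\arg m)\le\pi\}.
\end{align*}
On $\R_\pm$ we have $\pm\im m>0$. The sets $\partial_\pm$ cover the circle $|m|=\delta$. On them, $B'$ is continued from $0<m<1$ according to the indicated value of $\arg m$.

\subsection{Progressive paths}
A path from $0$ to $\infty$ that avoids the zeros of $w$ is called \emph{progressive} if, for one branch of $w$, it satisfies $|\arg(i\tau w\lambda^{-2}d\lambda)|\le\pi/2-c$ with a uniform $c>0$. We say that it joins $I_j$ to $O_k$ if its ends lie in the sectors where these solutions are recessive.

Write $\lambda=e^s$ and $v=\sinh s$, so that $w\lambda^{-2}d\lambda=\pm2\sqrt{v^2+m}\,ds$. For $|\gamma|<\pi/2$ let $C_\gamma$ be the path $v=e^{i\gamma}\rho$, $\rho\in\mathbb R$, with $|\im s|<\pi/2$. It leaves $0$ with $\arg\lambda=-\gamma$ and reaches $\infty$ with $\arg\lambda=\gamma$. On it $ds/d\rho=(\rho^2+e^{-2i\gamma})^{-1/2}$.

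\begin{lem}\label{lem4.1}
$(1)$ On $\R_\pm$, and for $|\phi|\le\chi$ and $|m|\le3\delta$, the rays $\arg\lambda=\pi/2$ and $\arg\lambda=-\pi/2$ are progressive. They join $I_1$ to $O_1$ and $I_0$ to $O_0$.

$(2)$ Put $\gamma=0$ on $\R_\pm$ and $\gamma=\pm\pi/4-\phi/2$ on $\partial_\pm$. Then $C_\gamma$ and $e^{\pi i}C_\gamma$ are progressive. For the upper sign they join $I_0$ to $O_1$ and $I_1$ to $O_2$. For the lower sign they join $I_1$ to $O_0$ and $I_2$ to $O_1$.
\end{lem}
\begin{proof}
(1) On these rays $i\tau w\lambda^{-2}d\lambda=\pm2\tau(\sinh^2(\re s)+1-m)^{1/2}ds$. With the plus sign, its argument lies between $\phi$ and $\phi+\frac12\arg(1-m)$. Both numbers lie in a compact subset of $(-\pi/2,\pi/2)$.

(2) On $C_\gamma$ the argument of $\tau\sqrt{v^2+m}\,ds$ is
$$
\Theta=\phi+\gamma+\tfrac12\arg(\rho^2+me^{-2i\gamma})-\tfrac12\arg(\rho^2+e^{-2i\gamma}).
$$
We must show that $\pm\Theta$ stays in a compact subset of $(0,\pi)$. On $\R_\pm$ this holds because $\Theta$ lies between $\phi$ and $\phi+\frac12\arg m$.

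On $\partial_\pm$ we have $|\arg m-2\gamma|\le\pi/2$. For $\rho^2\ge\sqrt\delta$ the first argument in $\Theta$ is $O(\sqrt\delta)$. For $\rho^2\le\sqrt\delta$ the second is $-2\gamma+O(\sqrt\delta)$. Hence $\Theta$ is within $O(\sqrt\delta)$ of the convex hull of
$$
\pm\pi/4+\phi/2,\qquad\pm\pi/2,\qquad\pm\pi/4+(\phi+\arg m)/2,
$$
which suffices. The same computation applies to $e^{\pi i}C_\gamma$. The ends are identified from $0<\pm(\phi+\gamma)<\pi$.
\end{proof}

\subsection{WKB solution}
\begin{prop}\label{prop4.2}
Let one of these paths join $I_j$ to $O_k$, and take $w(0)=\epsilon_j$ on it. Then $I_j\equiv\iota e^{\mathcal S}[1]\,O_{k\pm1}$ modulo multiples of $O_k$, where
$$
\mathcal S=\lim_{\substack{\lambda'\to0\\ \lambda''\to\infty}}
\biggl(\int_{\lambda'}^{\lambda''}\Bigl(\frac{i\tau w}{4\lambda^2}+\frac{\theta_0-\vartheta\lambda^2}{2\lambda w}\Bigr)d\lambda
+\epsilon_j\omega_0(\lambda')+\epsilon_k\omega_\infty(\lambda'')\biggr),
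$$
and $\iota=\lim_{\lambda\to\infty}\lambda(\epsilon_jw)^{-1/2}$, the root being $1$ at $\lambda=0$.
\end{prop}
\begin{proof}
We use the following form of \cite[Chap.~10, Theorem 3.1]{O}. Consider $U_{\xi\xi}=(\tau^2+g(\xi))U$ on a path along which $\re(\tau\xi)$ increases. Suppose that the coefficients of the formal solution $e^{\tau\xi}\sum A_l\tau^{-l}$, $A_0=1$, have bounded variation on the path. Then for each $J$ there is a solution $e^{\tau\xi}(\sum_{l<J}A_l\tau^{-l}+O(\tau^{-J}))$, in which the $A_l$ $(l\ge1)$ and the error vanish at the initial end. The error is bounded in terms of these variations.

Apply this with $\xi=\int(Q/\tau^2)^{1/2}ds$ and $U=(Q/\tau^2)^{1/4}f$. We treat the $1/\tau$ occurring in $Q/\tau^2$ as a small holomorphic parameter, and re-expand afterwards. The function $g$ is rational in $\lambda$, and is $O(\lambda^2)$ at $0$ and $O(\lambda^{-2})$ at $\infty$. Hence the $A_l$ are holomorphic in $\lambda$ at both ends, and their variations are uniformly bounded. Moreover
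$$
\sqrt Q=\frac{i\tau w}{4\lambda}+\frac{\theta_0-\vartheta\lambda^2}{2w}+O\bigl(\tau^{-1}\min(|\lambda|,|\lambda|^{-1})\bigr),
$$
where the remainder is a convergent series in $1/\tau$. The solution obtained is recessive at $0$, so it is a multiple of $I_j$. Normalising it at $0$ and computing $\lim I_j/O_{k\pm1}$ at $\infty$ gives the result.
\end{proof}

\section{Calculation of the connection matrices}\label{sc5}
Put $\Delta=(\theta_0-\vartheta)/2=\theta_-+(1+\sigma)/2$.

\begin{prop}\label{prop5.1}
Under the conditions of Lemma $\ref{lem4.1}\,(1)$ we have $p=e^{\pi i\Delta-2\tau B}[1]$. On $\R_\pm\cup\partial_\pm$ we have $r_\pm^{\pm1}=\sigma e^{\pi i\theta_+}e^{2i\tau B'}[1]$.
\end{prop}
\begin{proof}
In each case we can deform $m$ to a point of $(0,1)$, and $\gamma$ to $0$, without a zero of $w$ crossing the path. So it suffices to evaluate $\mathcal S$ and $\iota$ on the coordinate half-axes for $0<m<1$. On the positive axis, with $w>0$,
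\begin{gather*}
\int_0^\infty\frac{w-1-\lambda^2}{\lambda^2}\,d\lambda=-4B',\\
\lim_{\lambda'\to0}\Bigl(\int_{\lambda'}^\infty\frac{d\lambda}{\lambda w}+\log\lambda'\Bigr)
=\lim_{\lambda''\to\infty}\Bigl(\int_0^{\lambda''}\frac{\lambda\,d\lambda}w-\log\lambda''\Bigr)=-\frac12\log m .
\end{gather*}
In the first identity both sides vanish at $m=1$ and have $m$-derivative $2K'$. The other integrals are elementary. On the imaginary axis $m$ is replaced by $1-m$. The factor $\iota$ equals $e^{i\arg\lambda}$.

Put $b=(\theta_0+\vartheta)/4$. Proposition \ref{prop4.2} and \eqref{4.1} give
$$
g_{21}=-i(1-m)^{-b}e^{\pi i\Delta/2-\tau B}[1],\qquad g_{12}=i(1-m)^{b}e^{\pi i\Delta/2-\tau B}[1].
$$
On $\R_+\cup\partial_+$ they give
$$
g_{11}=m^{\Delta/2}e^{i\tau B'}[1],\qquad \hat g_{22}=-e^{2\pi ib}m^{-\Delta/2}e^{i\tau B'}[1].
$$
On $\R_-\cup\partial_-$ the signs of $w$, $\epsilon_j$ and $\epsilon_k$ are reversed, so the last two formulas hold for $1/g_{22}$ and $1/\hat g_{11}$. Finally, $-e^{2\pi ib}=\sigma e^{\pi i\theta_+}$.
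\end{proof}

The first formula defines a holomorphic function $N=N(\tau,m)$ by
\begin{equation}\label{5.1}
p=e^{-\pi i(N-\Delta)},\qquad N=\tau\kappa(m)+\log[1].
\end{equation}
For $|m|\le2\delta$ it is univalent in $m$, since $\kappa(m)=-im/2+O(m^2)$. Put $\nu=(N-\Delta)/2$ and $\hat\nu=(N+\Delta)/2$, and define $h$, $\hat h$ as in \eqref{2.6}.

\begin{lem}\label{lem5.2}
The functions $h$ and $\hat h$ are holomorphic on $\R_0$ for large $\tau$.
\end{lem}
\begin{proof}
For $h$ we must show that $g_{11}=0$ whenever $\nu\in\{-\frac12,-\frac32,\dots\}$. At such a point $g_{11}g_{22}=1+e^{-2\pi i\nu}$ has a simple zero in $m$. So exactly one factor vanishes, and which one does is locally constant on the level set of $\nu$. Within this level set, and with $|m|<2\delta$, we can rotate $\tau$ to the positive axis and let it tend to $+\infty$. It therefore suffices to prove $g_{22}\ne0$ for fixed $\nu<0$ and $\tau\to+\infty$.

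In this limit $m=2iN/\tau+O(\tau^{-2})$. On $C_{-\pi/4}$ we have $v^2=-i\rho^2$ and $e^{\pm s}=1+O(\rho)$. Hence
$$
Q=\tfrac i4\tau^2\rho^2-i\tau\nu+O(1+\tau|\rho|)=i\bigl(\tfrac14\tau^2\rho^2+\tau|\nu|\bigr)(1+O(\tau^{-1/2})).
$$
If $g_{22}=0$, then $f=I_1$ is a multiple of $O_0$ and decays at both ends of this path. With $\dot s=ds/d\rho$, integration by parts gives
$$
\int_{-\infty}^\infty\bigl(\dot s^{-1}|f_\rho|^2+Q\dot s|f|^2\bigr)d\rho=0 .
$$
Since $-\pi/4\le\arg\dot s\le0$, both terms have arguments in $[0,\pi/2+o(1)]$. This is a contradiction.

For $\hat h$ use the path $e^{\pi i}C_{-\pi/4}$. On it the second term of $Q$ changes sign, which replaces $\nu$ by $\hat\nu$. The same argument gives $\hat g_{11}\ne0$, and hence $\hat g_{22}=0$.
\end{proof}

We shall use the following principle twice.

(M) \emph{If holomorphic functions on a closed polydisc have a uniform asymptotic expansion on its distinguished boundary, then they have one on the whole polydisc, with coefficients holomorphic inside.}

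This follows by applying the maximum principle to the successive rescaled remainders, which are uniformly Cauchy on the distinguished boundary.

\begin{prop}\label{prop5.3}
On $\R_0\cup\R_+\cup\R_-$,
\begin{equation}\label{5.2}
h\hat h=2\pi\sigma e^{\pi i\theta_+}(-4i\tau)^Ne^{\tau\Phi(N/\tau)}[1].
\end{equation}
\end{prop}
\begin{proof}
Put $\Psi(\kappa)=2iB(1-m(\kappa))$. Since $d\kappa/dm=K/(\pi i)$, we have
\begin{equation}\label{5.3}
\Psi_\kappa=-\log q,\qquad \Psi-\kappa\Psi_\kappa=\frac{\pi i}K,\qquad \Phi=\Psi+\kappa\log\frac{i\kappa}8-\kappa .
\end{equation}
Here $\arg(i\kappa)$ is continued from its value $0$ on $0<m<1$. The second identity is Legendre's relation. The third follows by differentiating and letting $\kappa\to0$. By \eqref{5.1} and \eqref{5.3},
$$
(-4i\tau)^Ne^{\tau\Phi(N/\tau)}=\Bigl(\frac N{2e}\Bigr)^{N}e^{2i\tau B'}[1],\qquad \arg N=\arg(i\kappa)+\phi-\frac\pi2+o(1).
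$$

On $\R_+\cup\partial_+$ we have $|N|\asymp|\tau|$ and $|\arg N|<2\pi/3$. Stirling's formula gives $h\hat h=2\pi r_+(N/2e)^N[1]$. On $\R_-\cup\partial_-$ we have $|\arg N+\pi|<2\pi/3$, and the second expressions in \eqref{2.6} give $h\hat h=2\pi r_-^{-1}(N/2e)^N[1]$. With Proposition \ref{prop5.1} this proves \eqref{5.2} on $\R_\pm$ and on the circle $|m|=\delta$.

By Lemma \ref{lem5.2}, the quotient of $h\hat h$ by the explicit factor in \eqref{5.2} is holomorphic for $|m|\le\delta$. So (M) proves \eqref{5.2} on $\R_0$.
\end{proof}

\section{Asymptotic properties of solutions}\label{sc6}
Let $\pi/4\le\chi<\pi/2$. We use the results of Section \ref{sc5} for a slightly larger $\chi$ and slightly larger sets $\R_\pm$, so that bounded shifts of $t\in\Sigma_\chi$ are allowed. We take $\delta$ so small that $|\pi i/K-2i|\le1$ and $|q|<1/2$ for $|\kappa|\le\delta$.

A \emph{row} is a triple $(\sigma,N,c)$ with $\sigma=\pm1$, $N\in\C$ and $c\in\C^*$. Define $\Delta$, $\nu$, $\hat\nu$ from $\sigma$ and $N$ as above. The row is \emph{generic} if $\nu,\hat\nu\notin\frac12+\Z$. It \emph{belongs} to a solution $y$ if it equals $((-1)^n,N_n,c_n)$ for some $n$. By \eqref{2.7}, the next row of $y$ is then $(-\sigma,N+1,c^+)$ with $c/c^+=-(1+N-\sigma\Delta)/2$.

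Put $X(t)=c(-4it)^Ne^{t\Phi(N/t)}$, and let $X^+$ be the same function for the next row. Write
$$
\alpha=X(t),\qquad\beta=1/X^+(t),\qquad\kappa=N/t .
$$
From \eqref{5.3} and the definition of $\Phi$, with $K$ and $q$ evaluated at $m(\kappa)$,
\begin{equation}\label{6.1}
\frac d{dt}\log X=\frac{\pi i}K,\qquad
\alpha\beta=-\frac i8\Bigl(\kappa+\frac{1-\sigma\Delta}t\Bigr)e^{t(\Phi(\kappa)-\Phi(\kappa+1/t))}=-q+O(t^{-1}).
\end{equation}
The expression for $\alpha\beta$ is holomorphic in $(\kappa,1/t)$, and $q$ is univalent. Hence $\kappa$ is a holomorphic function of $(\alpha\beta,1/t)$. For given $t$ and $\sigma$ we may thus use $(\alpha,\beta)$ as coordinates of the row.

\subsection{Near a row of zeros}
In the next proposition, an expansion of $y$ near a pole of its leading term means an expansion of $1/y$.

\begin{prop}\label{prop6.1}
Let $\eta>0$, and let $t\in\Sigma_\chi$ be large. Consider a row with $\eta\le|\alpha|\le1/\eta$ that satisfies one of the following conditions:

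$(\mathrm A)$ it is generic and $|N|\le\delta|t|/4$;

$(\mathrm B)$ $(t,m(N/t))\in\R_\pm$.

\noindent Then the row belongs to exactly one solution $y$, which depends holomorphically on $(N,c)$. For bounded $s$, the value $y(t+s)$, as a function of $(t;\alpha,\beta,s)$, has an expansion with leading term $\sigma i\,\E(\alpha e^{\pi is/K},\beta e^{-\pi is/K})$. Here $K$ corresponds to $q=-\alpha\beta$.
\end{prop}
\begin{proof}
For $\tau-t\ll1$, the equation $N(\tau,m)=N$ has, by \eqref{5.1}, a holomorphic solution $m=m(\kappa)+O(t^{-1})$. Let $y_\tau$ be the solution of \eqref{1.1} with the zero $(\tau,\sigma,m)$. By Propositions \ref{prop3.5} and \ref{prop5.3}, a row $(\sigma,N,c_\tau)$ belongs to $y_\tau$, and $c/c_\tau=X(\tau)[1]$. By \eqref{6.1}, the condition $c_\tau=c$ reads
\begin{equation}\label{6.2}
\alpha\exp\int_t^\tau\frac{\pi i\,du}{K(m(\kappa t/u))}=[1].
\end{equation}
As $t\to\infty$ this becomes $\alpha e^{\pi i(\tau-t)/K}=1$, which has a bounded simple root $\tau-t$. By the implicit function theorem, \eqref{6.2} has a root nearby. For this root, $\tau-t$ and $m$ are holomorphic in $(\alpha,\kappa)$ and have expansions. The corresponding $y_\tau$ is the required solution. Its expansion and the leading term follow from Lemma \ref{lem3.6} and \eqref{2.8}.

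The row determines $p\ne0$. It also determines $r_+\ne0$ in case (A), and $r_\pm\ne0$ in case (B). So uniqueness follows from Lemma \ref{lem3.2}.
\end{proof}

\subsection{Between two rows}
\begin{prop}\label{prop6.2}
There is $\eta>0$ such that, for large $t\in\Sigma_\chi$, every generic row with $|\alpha|,|\beta|\le\eta$ belongs to exactly one solution $y$. The value $y(t)$ extends holomorphically to the bidisc $|\alpha|,|\beta|\le\eta$. There it has an expansion with leading term $\sigma i\,\E(\alpha,\beta)$.
\end{prop}
\begin{proof}
Let $\mathbb S\subset\C^2$ be a small sphere about the equilibrium $(y,y')=(\sigma i,0)$ of \eqref{3.7}. A solution of \eqref{3.7} starting on $\mathbb S$ is a translate of $\pm F(\cdot\,;m)$ with $|m|<\delta/2$, so it has a simple zero. By Lemma \ref{lem3.6} and compactness there is a constant $R_0$ with the following property.

$(*)$ If $t_2$ is large and $(y,y')(t_2)\in\mathbb S$, then $y$ has a zero $(\tau,\pm1,m)$ with $|\tau-t_2|\le R_0$ and $|m|\le\delta$.

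Choose $\eta$ small, in particular with $4\eta e^{3R_0}<1$, and consider generic rows with $|\alpha|,|\beta|\le2\eta$. By \eqref{6.1}, $N/t\ll\eta^2+|t|^{-1}$. The ray $t+e^{-i\chi}[0,\infty)$ lies in $\Sigma_\chi$, and its points have modulus at least $|t|\cos\chi$. So (A) holds along this ray.

By \eqref{6.1}, $|X|$ and $|X^+|$ increase exponentially along the ray. Let $t_1$ be the point on it where $|X|=2\eta$. Proposition \ref{prop6.1}, applied at $t_1$, provides the unique solution $y$, holomorphic in the row. Since $\eta$ is small, it also shows that $(y,y')(t_1)$ lies inside $\mathbb S$.

We claim that $(y,y')$ stays inside $\mathbb S$ on the segment $[t,t_1]$. Otherwise $(*)$ gives a zero $\tau$ within distance $R_0$ of the segment. Let $n$ be the number of our row among the rows of $y$. By \eqref{6.1},
$$
|X_n(\tau)|<1/2,\qquad|X_{n+1}(\tau)|>2 .
$$
By Proposition \ref{prop3.5} and \eqref{5.1}, $N(\tau,m)=N_k$ for some $k$ with $(-1)^k=y'(\tau)$. Proposition \ref{prop5.3} then gives $X_k(\tau)=1+O(t^{-1})$. But $|N_j/\tau|\le\delta$ for all $j$ between $k$ and $n$, so by \eqref{6.1} the modulus $|X_j(\tau)|$ increases with $j$ in this range. This excludes both $k\le n$ and $k\ge n+1$, and proves the claim.

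Thus $y(t)$ is a bounded holomorphic function of $(\alpha,\beta)$ outside the proper analytic subset of non-generic values. By Riemann's theorem it extends to $|\alpha|,|\beta|<2\eta$. On the torus $|\alpha|=|\beta|=\eta$ it has the stated expansion, by Proposition \ref{prop6.1}. Now apply (M).
\end{proof}

\section{Proofs of the main theorems}\label{sc7}
\subsection{Proofs of Theorem \ref{thm2.2} (1) and Theorem \ref{thm2.3}}
We may assume $\chi\ge\pi/4$. We first show that $n$ exists.

Suppose that $\pm\phi>0$, $r_\pm\ne0$ and $|\varrho|$ is large, and let $u=N_n-\varrho$ be bounded. By Stirling's formula and \eqref{5.3},
$$
X_n=(-1)^ne^{\pi i\theta_+}r_\pm^{\mp1}\exp\Bigl(t\Psi(N_n/t)-\frac{3\Delta_n^2-1}{6N_n}+O(\varrho^{-2})\Bigr).
$$
Expand $\Psi$ about $\kappa(m_\phi)=\varrho/t$, using \eqref{5.3} and $\Psi_{\kappa\kappa}=-1/\kappa+O(1)$. With $K$ and $q$ evaluated at $m_\phi$, we get
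\begin{equation}\label{7.1}
\begin{split}
X_n&=X_n^0\exp\Bigl(-\frac{3u^2+3\Delta_n^2-1}{6\varrho}+O(\varrho^{-2}+|t|^{-1})\Bigr),\\
X_n^0&=(-1)^ne^{\pi i\theta_+}r_\pm^{\mp1}e^{2itB'}q^{-u}=(-q)^{-n}e^{\pi i(t-t_0^\pm)/K}.
\end{split}
\end{equation}
By \eqref{2.3}, $tB'$ is real. Also $\im u=\im N_0$, and $\arg q$ is bounded. Hence
\begin{equation}\label{7.2}
\log|X_n^0|=\re u\,\log(1/|q|)+O(1),
\end{equation}
with a constant independent of $n$. On $\Sigma_\chi$ the modulus $|q|$ is bounded away from $1$. So there are $L$ and $\varrho_0$ such that, for $|\varrho|\ge\varrho_0$, we have $|X_n|<1$ at $n=\lceil\varrho-L\rceil$ and $|X_n|>1$ at $n=\lfloor\varrho+L\rfloor$. Some $n$ in between satisfies \eqref{2.9}.

Now suppose that $|\varrho_*|\le\varrho_0$. By \eqref{2.4}, for each sign either $r_\pm=0$ or $\pm\im t\le C\log|t|$, with a constant $C$. For fixed $n$,
\begin{equation}\label{7.3}
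|X_n|\asymp|c_n|\,|t|^{\re N_n}e^{-2\im t}.
\end{equation}
For large positive $n$ we have $c_n\ne0$, and $c_n=\infty$ if $r_+=0$. So $X_n\to\infty$ for a fixed large $n$. In the same way $X_{-n}\to0$. After enlarging $L$, we obtain \eqref{2.9} in this case too.

Next let $n$ satisfy \eqref{2.9}, and put $\alpha=X_n(t)$, $\beta=1/X_{n+1}(t)$. We distinguish three cases.

(i) \emph{$|N_n|\ge\delta|t|/5$.} Then $\varrho_*=\varrho$, and (B) holds for a suitable $\varepsilon$. By \eqref{6.1}, $|\alpha\beta|$ is bounded below, and hence so is $|\alpha|$. Proposition \ref{prop6.1} gives both theorems.

(ii) \emph{$|N_n|<\delta|t|/5$ and $r_+r_-\ne0$.} The rows of $y$ are generic. In this case we need only $|\alpha|,|\beta|\le2$. If $|\alpha|,|\beta|\le\eta$, apply Proposition \ref{prop6.2}. If $|\alpha|\ge\eta$, apply Proposition \ref{prop6.1}. If $|\beta|\ge\eta$, apply Proposition \ref{prop6.1} to the next row. The coordinates of that row are holomorphic in $(\alpha,\beta,1/t)$ and equal $(\beta^{-1},\alpha\beta^2)$ at $1/t=0$, so \eqref{2.8} gives the same leading term. By uniqueness of asymptotic expansions, the coefficients agree on overlaps. All constants in this case are independent of the solution.

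(iii) \emph{$|N_n|<\delta|t|/5$ and $r_+r_-=0$.} At any fixed point, $p$ is a holomorphic function of the initial values $(y,y')\in\C^*\times\C$. If it were constant, then by the flow and the identity theorem it would be the same for all solutions, contrary to Proposition \ref{prop5.1}. By \eqref{2.2}, $y$ is therefore a limit of solutions with $pr_+r_-\ne0$. For fixed $t$, their values of $y(t)$, $\alpha$ and $\beta$ converge to those of $y$ (Lemma \ref{lem3.3}). The uniform estimates of case (ii) pass to the limit. \qed

\subsection{Proofs of Theorem \ref{thm2.1} (3) and Theorem \ref{thm2.2} (2)}
Let $r_\pm=0$, so that $p\ne0$ by \eqref{2.2}. In a closed subsector of the quadrant, $n$ is bounded. By \eqref{7.3}, each of $X_n$ and $1/X_{n+1}$ is zero or exponentially small. So $y=(-1)^ni+O(t^{-1})$, and the sign is constant by continuity.

Let $p=0$. Then $r_+\ne0$, and the solution $\tilde y$ of Lemma \ref{lem3.4} has $\tilde r_-=0$. By the previous paragraph and Cauchy's estimate, $y=y_\infty+O(t^{-1})$ and $y'\ll t^{-1}$ on the ray $\phi=\pi/4$, where $y_\infty^2=1$. The variables $z_\pm=y'\pm2(y-y_\infty)$ satisfy
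$$
z_\pm'=\pm2z_\pm+f_\pm(z,1/t),
$$
with $f_\pm$ holomorphic and $f_\pm\ll|z|^2+|t|^{-1}$. Fix a large $t_1$ on the ray. Beyond $t_1$ we have
$$
z_-(t)=e^{-2(t-t_1)}z_-(t_1)+\int_{t_1}^te^{-2(t-s)}f_-\,ds,\qquad
z_+(t)=-\int_t^{t+e^{\pi i/4}\infty}e^{2(t-s)}f_+\,ds .
$$
Let $\max(\chi,\pi/4)<\chi'<\pi/2$. For a large constant $C$, these equations define a contraction on the functions with $|z|\le C/|t|$. This holds both on the ray and for holomorphic functions on $t_1+\Sigma_{\chi'}$. The two fixed points agree on the ray. Hence $z\ll t^{-1}$ on $t_1+\Sigma_{\chi'}$, which contains all large $t\in\Sigma_\chi$. \qed

\subsection{Proof of Theorem \ref{thm2.1} (1) and (2)}
Let $0<\pm\phi\le\pi/4$. By \eqref{2.4}, $W(\phi)/|t|\asymp1/|\varrho|$, so \eqref{2.5} is trivial for bounded $\varrho$. By \eqref{2.8},
$$
(-1)^ni\,\E(X_n^0,1/X_{n+1}^0)=F(t-t_0^\pm;m_\phi).
$$
The map $\E$ is Lipschitz on compact sets for the chordal distance. So for large $|\varrho|$, the estimate \eqref{2.5} follows from Theorem \ref{thm2.2} and \eqref{7.1}. The expansion \eqref{7.1} remains valid when $\phi$ is frozen and $t$ lies at a bounded distance from the ray. The error is therefore $O(t^{-1})$ in the strips of \cite{S1} as well.

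For $\pi/4\le\phi<\pi/2$, apply this result with the lower sign to the solution $\tilde y$ of Lemma \ref{lem3.4}. We have $m_{\phi-\pi/2}=1-m_\phi$, $\tilde\theta_\pm=-\theta_\mp$ and $iF(-is;1-m)=F(s;m)$. Substituting $\tilde p$ and $\tilde r_-$ gives $i\tilde t_0^-\equiv t_0^+$ modulo $2K$ and $2iK'$. This proves \eqref{2.5} in the first quadrant. The same relations, read in reverse, prove it for $-\pi/2<\phi\le-\pi/4$.

To prove (2), suppose that the error is $o(t^{-1})$ on some ray. The function $U=\log y$ satisfies
$$
U''-2\sinh2U=t^{-1}\bigl(-U'+2\theta_0e^U+2(1-\theta_\infty)e^{-U}\bigr),
$$
and $U_0=\log F$ satisfies $U_0''=2\sinh2U_0$. Take short segments of the ray that tend to infinity and converge, modulo the periods, to a segment free of zeros and poles of $F(t-t_0^\pm)$. On them $t(U-U_0)\to0$ uniformly. Subtract the two equations, multiply by $t$ and pass to the limit in the sense of distributions. This gives $F_s=2\theta_0F^2+2(1-\theta_\infty)$ identically. That is impossible, because $F_s$ takes both values $\pm1$ at the zeros of $F$.

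Finally let $|\phi|$ be small; the other edge is reduced to this one by Lemma \ref{lem3.4}. The number
$$
e_n=3\Delta_n^2-1-3(\im N_0)^2
$$
is non-zero for at least one parity of $n$. Otherwise $\theta_-^2=(\theta_-+1)^2$, so that $\Delta_n^2=1/4$ and $e_n<0$. Let $\pm n\to\infty$ with this parity, and choose $t$ on the ray with $\varrho(t)=\re N_n$. By \eqref{7.1} and \eqref{7.2}, $X_n^0\asymp1$ and
$$
\log(X_n/X_n^0)=-e_n/(6\varrho)+O(\varrho^{-2}+|t|^{-1}).
$$
In Theorem \ref{thm2.2} one argument of $\E$ is $X_n$ or $1/X_n$. The other is $O(q)$, and it differs by $O(q/\varrho)$ from its counterpart formed with $X^0$. Now $\E(\alpha,0)=(1-\alpha)/(1+\alpha)$ is a M\"obius map, and both $q$ and $\varrho/t$ tend to $0$ with $\phi$. So at these points the left-hand side of \eqref{2.5} is $\asymp1/|\varrho|\asymp W(\phi)/|t|$. \qed

\section{Modulus $m_\phi$ and the Boutroux equations}\label{sc8}
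The Boutroux equations for \eqref{1.1} are studied in \cite[Section 8]{S1}. We give a short independent proof of the facts used above.

\begin{prop}\label{prop8.1}
For $0<\phi<\pi/2$, equations \eqref{2.3} have a unique solution $m_\phi$ with $\im m_\phi>0$. It is real-analytic in $\phi$, and $m_{\pi/2-\phi}=1-\overline{m_\phi}$. As $\phi\to0$ we have $|m_\phi|\asymp\phi/\log(1/\phi)$. The function $\kappa$ is univalent near each compact part of the arc $\{m_\phi:|\phi|<\pi/2\}$, and \eqref{2.4} holds.
\end{prop}
\begin{proof}
For $\im m>0$ put $a_0=\arg m$ and $a_1=-\arg(1-m)$. The integral defining $B$ gives
\begin{equation}\label{8.1}
a_0<\arg B<a_0+a_1/2,\qquad a_1<-\arg B'<a_1+a_0/2 .
\end{equation}
Let $\mathcal C$ be the set where $\arg B-\arg B'=\pi/2$, and put $\phi=-\arg B'\in(0,\pi/2)$ on it. By \eqref{8.1}, $a_0+a_1<\pi/2$ on $\mathcal C$, so $\mathcal C$ lies in the disc with diameter $[0,1]$. Since $B$ and $B'$ are positive on $(0,1)$, the only possible real limit points of $\mathcal C$ are $0$ and $1$. There $\phi$ tends to $0$ and $\pi/2$, respectively.

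The ratio of the derivatives of $\log B'$ and $\log B$ is $-(K'/K)(B/B')$. It is not real on $\mathcal C$, because $\re(K'/K)>0$. Hence $(\arg B,\arg B')$ are local coordinates near $\mathcal C$. It follows that $\phi:\mathcal C\to(0,\pi/2)$ is a proper local diffeomorphism, that is, a trivial covering with finitely many sheets.

On each sheet \eqref{8.1} gives $a_1\to0$ and $a_0\to\pi/2$ as $\phi\to0$, so $m\to0$. Near $0$,
$$
B=\frac{\pi m}4(1+O(m)),\qquad B'=1-\frac m4\Bigl(\log\frac{16}m+1\Bigr)+O(m^2\log m),
$$
and these formulas may be differentiated. Along each small half-circle about $0$, the function $\arg B-\arg B'$ therefore increases strictly from $0$ to $\pi+o(1)$. So $\mathcal C$ meets the half-circle exactly once, and there is exactly one sheet. The same formulas give $\phi\sim\frac14|m_\phi|\log(1/|m_\phi|)$, and hence \eqref{2.4}. The symmetry follows from uniqueness.

Finally, $\arg\kappa(m_\phi)$ equals $-\phi$ for $\phi>0$ and $-\pi-\phi$ for $\phi<0$. So $\kappa$ is injective on the arc. Since $d\kappa/dm\ne0$, it is univalent near each compact part of the arc.
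\end{proof}

\end{document}
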